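\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ov}{\overline}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dual variational methods for time-harmonic Maxwell's equations in Kerr media}
\author{Claude}
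\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q61, 35J60, 42B10}

\begin{abstract}
We construct infinitely many standing waves for time-harmonic Maxwell's equations on $\R^3$ with the cubic Kerr nonlinearity, which is the Stein--Tomas endpoint of the dual variational method. In homogeneous media, and in axisymmetric media that are periodic along the axis, we obtain solutions of arbitrarily large energy at every frequency. For each nonconstant periodic Kerr coefficient we obtain a dual ground state and infinitely many solutions at all but finitely many frequencies above an explicit threshold. The main tool is an endpoint nonvanishing theorem that accounts for concentration along paraxial beams.
\end{abstract}

\maketitle
\allowdisplaybreaks
\setlength{\parindent}{0cm}

\section{Introduction}

The curl-curl equation
\begin{equation}\label{eq:Maxwell}
 \nabla\times\nabla\times E-k^2E=\Gamma(x)|E|^{p-2}E\qquad\text{in }\R^3
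\end{equation}
models the amplitude $E:\R^3\to\R^3$ of a monochromatic electric field in a nonlinear dielectric. Here $k^2=\omega^2\varepsilon_0\mu_0>0$, where $\omega$ is the frequency and $\varepsilon_0,\mu_0$ are the permittivity and the permeability. The standard material law of nonlinear optics is the Kerr law $p=4$. Since $k^2$ belongs to the continuous spectrum of the curl-curl operator, direct variational methods as in \cite{BDPR,Med} are not available. One works instead with the real part $\cR$ of the Helmholtz resolvent, that is, convolution with $\cos(k|x|)/(4\pi|x|)$. Let $\Pi$ be the Helmholtz projection onto divergence-free fields and $\Pi^\perp:=1-\Pi$. In analogy with \cite{EW} we call $E\in L^p(\R^3;\R^3)$ a \emph{standing wave} if
\begin{equation}\label{eq:standing}
 E=\cR\Pi P-k^{-2}\Pi^\perp P\qquad\text{where } P=\Gamma|E|^{p-2}E.
\end{equation}
Standing waves solve \eqref{eq:Maxwell} in the sense of distributions, and \eqref{eq:standing} serves as a boundary condition at infinity: no solution of the linear equation is added on the right. The zero solution of \eqref{eq:standing} is isolated, so standing waves cannot be obtained by perturbing small linear waves. Their energy is the value of the dual functional, which is $\frac14\int\Gamma|E|^4\,dx$ for $p=4$. A \emph{dual ground state} minimizes the energy among all nontrivial standing waves.

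\medskip

Ev\'equoz and Weth \cite{EW} introduced the dual method for the scalar Helmholtz equation. In three dimensions they found standing waves for periodic $\Gamma$ and $4<p<6$, and Ev\'equoz \cite{Ev} proved multiplicity. Mandel \cite[Theorem~2]{Man} extended both results to \eqref{eq:Maxwell}, again for $4<p<6$. So the theory stops just short of the Kerr law, a drawback that was pointed out in the introduction of \cite{Man19}. For $p=4$, standing waves are known for the scalar equation if $\Gamma$ vanishes at infinity \cite[Theorem~1.2]{EW}. Contraction arguments give small solutions close to prescribed linear waves, see \cite{Gut} and, for cylindrically symmetric solutions of \eqref{eq:Maxwell}, \cite{Man19}. These do not satisfy \eqref{eq:standing}. The improved extension estimates for block-radial functions in \cite{WY,MO} require a localizing weight or dimension at least four, and radially symmetric vector fields are gradients. As far as we know, no nontrivial solution of \eqref{eq:standing} with $p=4$ has been found for a nondecaying coefficient, not even for $\Gamma\equiv1$.

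\medskip

In this paper we treat $p=4$. We use the following assumptions.
\begin{itemize}
 \item[(A1)] $\Gamma\in L^\infty(\R^3)$ and $\operatorname{ess\,inf}\Gamma>0$.
 \item[(A2)] $\Gamma$ is invariant under rotations about the $x_3$-axis and periodic in $x_3$.
 \item[(A3)] $\Gamma$ is $\Z^3$-periodic and not constant.
\end{itemize}
Assumption (A2) covers homogeneous media and periodically layered media. We denote by $g_m$ the rotation about the $x_3$-axis through the angle $\pi/m$.

\begin{thm}\label{thm:axi}
Assume (A1),(A2), $p=4$ and $k>0$. Then for all sufficiently large $m\in\N$ there is a standing wave $E_m$ with $E_m(g_mx)=-g_mE_m(x)$ that has least energy among the nontrivial standing waves with this symmetry. Moreover,
$$
 \|E_m\|_4\to\infty\quad\text{as }m\to\infty\qquad\text{and}\qquad \|E_m\|_4^4\leq Cm^{1/3}.
$$
\end{thm}

In particular, a homogeneous Kerr medium supports infinitely many standing waves at each frequency, no two of which are related by a rigid motion. Our second result needs no rotational symmetry. Under (A3) we write $\Gamma(x)=\sum_{G\in2\pi\Z^3}\hat\Gamma(G)e^{iG\cdot x}$ and put
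$$
 \mathcal G:=\big\{|G|: G\neq0,\ \hat\Gamma(G)\neq0\big\},\qquad k_0:=\tfrac14\min\mathcal G.
$$
Two solutions are called geometrically distinct if they do not agree up to a sign and a lattice translation.

\begin{thm}\label{thm:per}
Assume (A1),(A3) and $p=4$. Then for all but finitely many $k>k_0$ there are a dual ground state and infinitely many geometrically distinct standing waves. Every exceptional $k>k_0$ satisfies $2k\in\mathcal G$ or $4k\in\mathcal G$.
\end{thm}

This is the conclusion of \cite[Theorem~2]{Man} for the Kerr law. The modulation of $\Gamma$ may be arbitrarily weak, and $k_0=\pi/2$ for generic $\Gamma$. Our results leave two questions open. They say nothing about periodic media without axial symmetry when $k\leq k_0$ or $k$ is exceptional, and they do not decide whether the homogeneous medium has a dual ground state.

\medskip

The exponent $p=4$ is critical for the following reason. The operator $\cR:L^{4/3}\to L^4$ is still bounded, but the nonvanishing property \cite[Theorem~3.1]{EW} behind the results of \cite{EW,Ev,Man} in periodic media is false. A Palais--Smale sequence may spread along a Knapp tube of width $h^{-1}$ and length $h^{-2}$ with $h\to0$, so that all its translates converge weakly to zero. Such a sequence describes a paraxial beam, whose envelope is governed by the mass-critical Schr\"odinger equation in the plane. We prove that beams are the only new obstruction and bound their energy from below. As in the Brezis--Nirenberg problem \cite{BN}, one then has to get strictly below this bound. The corresponding phenomenon for maximizers of the Stein--Tomas inequality was analyzed by Christ and Shao \cite{CS} and by Frank, Lieb and Sabin \cite{FLS}, and we use the refined inequality from the latter paper. There the strict inequality is derived from the known or conjectured optimality of Gaussians in the limit problem. We know neither the optimizers nor the best constant of our limit problem, so other arguments are needed.

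\medskip

For Theorem~\ref{thm:axi} we show that beams with the prescribed symmetry have energy $\gtrsim(m/\log m)^{1/2}$, whereas a whispering gallery mode on a ring of radius about $m/k$ has energy $\les m^{1/3}$. For Theorem~\ref{thm:per} we tilt an optimal beam until it almost satisfies a Bragg condition of the medium. The diffracted wave then lowers the energy by at least a multiple of $h^{4/3}$, while the error of the paraxial approximation is $O(h^{3/2})$.

\medskip

The nonvanishing theorem is proved in Section~\ref{sec:nonv} and applied to the dual functional in Section~\ref{sec:dual}. Sections~\ref{sec:axi} and~\ref{sec:per} contain the proofs of Theorems~\ref{thm:axi} and~\ref{thm:per}. Two results on the limit problem are postponed to the Appendix. From now on $p=4$. Replacing $E,\Gamma$ by $k^{-1}E(\cdot/k),\Gamma(\cdot/k)$, which changes the periods, we also assume $k=1$. We write $\skp{f}{g}=\int f\cdot\ov g$, denote by $B_M$ the ball of radius $M$ about $0$, and pass to subsequences without relabeling.

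\section{A nonvanishing theorem at the Stein--Tomas exponent}\label{sec:nonv}

We first list the known estimates that we use. The operator $\cR$ has the symbol $\pv(|\xi|^2-1)^{-1}$. It is symmetric and bounded from $L^{4/3}(\R^3)$ to $L^4(\R^3)$ by \cite[Theorem~2.3]{KRS}. By the Stein--Tomas theorem, $\cE f(x):=\int_{\mathbb S^2}e^{ix\cdot\xi}f(\xi)\,d\sigma(\xi)$ is bounded from $L^2(\mathbb S^2)$ to $L^4(\R^3)$. Its adjoint is $q\mapsto\hat q|_{\mathbb S^2}$. For functions of $z=(y,t)\in\R^2\times\R$ we define
$$
 \cK F(t):=\frac i4\int_\R\sgn(t-s)\,e^{i(t-s)\Delta_y/2}F(s)\,ds,\qquad
 \kappa:=\sup_{0\neq F\in L^{4/3}(\R^3;\C)}\frac{\skp{F}{\cK F}}{\|F\|_{4/3}^2}.
$$
This operator has the real symbol $\pv(2\tau+|\xi|^2)^{-1}$, and by the Strichartz estimates it is bounded from $L^{4/3}$ to $L^4\cap L^\infty_tL^2_y$. Thus $0<\kappa<\infty$. The Christ--Kiselev lemma \cite{CK} implies that inserting the factor $\sgn(t-s)$ into an operator $F\mapsto\int V(t,s)F(s)\,ds$ increases its norm from $L^{4/3}$ to $L^4$ at most by an absolute factor. Finally, we need \cite[Proposition~5.1]{FLS}.

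\begin{prop}[Frank, Lieb, Sabin]\label{prop:FLS}
There are $\sigma\in(0,1)$ and a finite continuous partition of unity $(\chi_\alpha)$ on $\mathbb S^2$, with $\chi_\alpha$ supported in a small cap about a point $\theta_\alpha$, such that
$$
 \|\cE f\|_4\les\Big(\sup_{\alpha}\sup_I|I|^{-1/2}\|\cE(\chi_{\alpha,I}f)\|_\infty\Big)^\sigma\|f\|_2^{1-\sigma}.
$$
Here $I$ ranges over the dyadic squares in the plane $\theta_\alpha^\perp$, and $\chi_{\alpha,I}$ equals $\chi_\alpha$ at the points whose projection onto this plane lies in $I$ and vanishes elsewhere.
\end{prop}

The next definition describes both translations and beams.

\begin{defn}
A frame is a sequence $(h_n,O_n,a_n)\in(0,1]\times SO(3)\times\R^3$ such that $(O_n)$ converges and either $h_n\equiv1$ or $h_n\to0$. In the second case we call it a beam frame. We put $\nu_n:=O_ne_3$, $\nu:=\lim\nu_n$ and
$$
 A_n(y,t):=a_n+O_n\big(h_n^{-1}y,h_n^{-2}t\big),\qquad (T_nF)(A_n(y,t)):=h_n^3e^{it/h_n^2}F(y,t),\qquad S_n:=h_n^{-2}T_n.
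$$
A profile of a bounded sequence $(p_n)$ in $L^{4/3}$ is a weak limit of a subsequence of $(T_n^{-1}p_n)$.
\end{defn}

All these operators act componentwise on vector fields. A change of variables gives
$$
 \|T_nF\|_{4/3}=\|F\|_{4/3},\quad\|S_nU\|_4=\|U\|_4,\quad\skp{T_nF}{S_nU}=\skp FU,\quad\|T_nF\|_2=h_n\|F\|_2.
$$
To \emph{reverse} a frame means to replace $O_n$ by $O_n\operatorname{diag}(1,-1,-1)$, which turns $\nu_n$ into $-\nu_n$. The sequence $(p_n)$ has a nonzero profile in the reversed frame if and only if $(\ov{p_n})$ has one in the original frame.

\begin{lem}\label{lem:frames}
Consider two frames with $h_n\sim\tilde h_n$.
\begin{itemize}
 \item[(i)] If $|\nu_n-\tilde\nu_n|\les h_n$ and $|A_n^{-1}\tilde a_n|\les1$, then a sequence with a nonzero profile in one frame has a nonzero profile in the other.
 \item[(ii)] We have $|A_n(B_M)\cap\tilde A_n(B_M)|\leq C_Mh_n^{-3}|\nu_n\times\tilde\nu_n|^{-1}$. If the left side is $\gtrsim h_n^{-4}$, then the hypotheses of (i) hold along a subsequence, possibly after reversing one frame.
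\end{itemize}
\end{lem}
\begin{proof}
Suppose $|\nu_n-\tilde\nu_n|\les h_n$. Then the entries of $O_n^{-1}\tilde O_n$ that couple $y$ and $t$ are $O(h_n)$, so the linear parts of $A_n^{-1}\tilde A_n$ and of its inverse are bounded. The same holds for the linear part of $z\mapsto(\tilde\nu_n-\nu_n)\cdot A_nz$, because $(\tilde\nu_n-\nu_n)\cdot\nu_n=-\frac12|\tilde\nu_n-\nu_n|^2$. In the situation of (i), $T_n^{-1}\tilde T_n$ is therefore an affine change of variables followed by multiplication with a plane wave, with parameters in a compact set. This gives (i). The estimate in (ii) is the volume bound for the intersection of two cylinders of radius $O(h_n^{-1})$. If the volume is $\gtrsim h_n^{-4}$, it yields $|\nu_n\mp\tilde\nu_n|\les h_n$, and $|A_n^{-1}\tilde a_n|\les1$ follows since the two sets intersect.
\end{proof}

In the variables of a beam frame the sphere becomes the graph $\tau=-\vartheta_h(\xi)$, where
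$$
 \mu_h(\xi):=\sqrt{1-h^2|\xi|^2},\qquad\vartheta_h:=h^{-2}(1-\mu_h),\qquad\vartheta_0(\xi):=\tfrac12|\xi|^2 .
$$
Put $\cE_hb(y,t):=\int_{\R^2}e^{i(y\cdot\xi-t\vartheta_h(\xi))}b(\xi)\,d\xi$. For $b$ supported in a fixed disc, the rescaled Stein--Tomas inequality and the method of stationary phase give, uniformly for small $h\geq0$,
\begin{equation}\label{eq:phase}
 \|\cE_hb\|_4\les\|b\|_2,\qquad|\cE_hb(z)|\les\|b\|_{C^{10}}(1+|z|)^{-1}.
\end{equation}
Note that $(1+|z|)^{-1}\in L^4(\R^3)$. So dominated convergence and density show $\cE_hb\to\cE_0b$ in $L^4$ as $h\to0$ for all compactly supported $b\in L^2$. We can now prove the main result of this section.

\begin{thm}\label{thm:nonv}
Let $(p_n)$ be bounded in $L^{4/3}(\R^3)$ with $\limsup\|\cR p_n\|_4>0$. Then $(p_n)$ has a nonzero profile in some frame.
\end{thm}
\begin{proof}
We assume that all profiles vanish and deduce $\|\cR p_n\|_4\to0$.

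\smallskip
\emph{Step 1.} Let $\Sigma_n$ be slabs, that is, preimages of intervals under linear functionals. Put $q_n:=\ind_{\Sigma_n}p_n$ and $f_n:=\hat q_n|_{\mathbb S^2}$. We claim that $f_n\to0$ in $L^2(\mathbb S^2)$.

In any frame, the indicator functions of the slabs $A_n^{-1}\Sigma_n$ converge almost everywhere along a subsequence. Hence all profiles of $(q_n)$ vanish as well. In view of $\|f_n\|_2^2=\skp{q_n}{\cE f_n}$ and Proposition~\ref{prop:FLS}, we have to show that
$$
 |I_n|^{-1/2}\cE(\chi_{\alpha,I_n}f_n)(a_n)=\skp{q_n}{\phi_n}\to0,\qquad\phi_n:=|I_n|^{-1/2}(\cE\chi_{\alpha,I_n})(\cdot-a_n),
$$
for fixed $\alpha$, arbitrary points $a_n$ and dyadic squares $I_n$ with $\chi_{\alpha,I_n}\neq0$. It suffices to find, along a subsequence, a frame in which $S_n^{-1}\phi_n$ converges strongly in $L^4$. If the side lengths of the $I_n$ are bounded below, only finitely many functions $\chi_{\alpha,I_n}$ occur and we take $(1,\mathrm{Id},a_n)$. Otherwise let $h_n\to0$ be the side length of $I_n$ and choose $O_n$ such that $\nu_n$ lies in the support of $\chi_{\alpha,I_n}$. Parametrizing the sphere by $O_n(h_n\xi,\mu_{h_n}(\xi))$ we find
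$$
 S_n^{-1}\phi_n=\cE_{h_n}b_n,\qquad b_n(\xi):=\mu_{h_n}(\xi)^{-1}\chi_{\alpha,I_n}\big(O_n(h_n\xi,\mu_{h_n}(\xi))\big).
$$
The $b_n$ are supported in a fixed disc, and a subsequence converges in $L^2$ to a multiple of the indicator function of a parallelogram. So $\cE_{h_n}b_n$ converges in $L^4$ and the claim follows.

\smallskip
\emph{Step 2.} Choose finitely many $\zeta_j\in C_0^\infty(\R^3)$, supported in small balls centered on $\mathbb S^2$, whose sum $\zeta$ equals $1$ near $\mathbb S^2$. The operator $(1-\zeta(D))\cR$ is a convolution with some $\Phi\in L^2(\R^3)$. If $\Phi$ is replaced by a test function, then $\Phi*p_n$ is bounded in $L^{4/3}$ and tends to zero uniformly, since $p_n(\cdot+a_n)\wto0$ for all $(a_n)$. By density and Young's inequality we get $\|\Phi*p_n\|_4\to0$.

It remains to treat $\zeta_j(D)\cR$, and after a rotation we may assume that $\zeta_j$ is supported near $e_3$. Factorizing $|\xi|^2-1=\xi_3^2-\mu_1(\xi')^2$ we see that $\zeta_j(D)\cR$ is a multiplier with symbol in $C_0^\infty$ composed with
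$$
 \cL q(\cdot,x_3):=\int_\R\sgn(x_3-s)\,\ind_{\{|D'|\leq1/2\}}\,e^{i(x_3-s)\mu_1(D')}q(\cdot,s)\,ds .
$$
Without the sign, this integral equals $\cE(b\hat q)$ for a fixed $b\in L^\infty(\mathbb S^2)$. So $\cL:L^{4/3}\to L^4$ is bounded by the Christ--Kiselev lemma. As in the proof of that lemma, fix $l\in\N$ and divide $\R^3$ into horizontal slabs $\Sigma_n^1,\dots,\Sigma_n^l$ that carry equal parts of $\int|p_n|^{4/3}$. Put $q_n^i:=\ind_{\Sigma_n^i}p_n$. Outside $\Sigma_n^i$ we have $\cL q_n^i=\pm\cE(b\widehat{q_n^i})$, which tends to zero in $L^4$ by Step~1. Hence
$$
 \limsup_{n\to\infty}\|\cL p_n\|_4^4\leq\limsup_{n\to\infty}\sum_{i=1}^l\|\cL q_n^i\|_4^4\les l\cdot l^{-3}.
$$
Letting $l\to\infty$ finishes the proof.
\end{proof}

Next we identify the action of $\cR$ and $\Pi$ on beams. We write $F_\perp:=F-(F\cdot\nu)\nu$ and $\cB_M:=\{F:|F|\leq M\ind_{B_M}\}$.

\begin{prop}\label{prop:paraxial}
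In any beam frame the following holds.
\begin{itemize}
 \item[(i)] $S_n^{-1}\cR T_nF\to\cK F$ in $L^4$ for all $F\in L^{4/3}$.
 \item[(ii)] If $T_n^{-1}P_n\wto F$ in $L^{4/3}(\R^3;\C^3)$, then $T_n^{-1}\Pi P_n\wto F_\perp$.
 \item[(iii)] If $p_n$ is real-valued, $T_n^{-1}p_n\in\cB_M$ and $T_n^{-1}p_n\wto F$, then $\|\cR p_n-2\re S_n\cK F\|_4\to0$.
\end{itemize}
Moreover, $\cK(\cB_M)$ is a compact subset of $L^4$.
\end{prop}
\begin{proof}
For (i) we may assume $\hat F\in C_0^\infty$. With $h=h_n$, the symbol of $S_n^{-1}\cR T_n$ is
\begin{equation}\label{eq:symbol}
 \pv\frac1{2\tau+|\xi|^2+h^2\tau^2}=\frac1{2\mu_h}\pv\frac1{\tau+\vartheta_h}-\frac{h^2}{2\mu_h(1+\mu_h+h^2\tau)}.
\end{equation}
The contribution of the last term tends to zero in the Schwartz space. The first term on the right gives
\begin{equation}\label{eq:oneway}
 \frac i4\int_\R\sgn(t-s)\,\mu_h(D_y)^{-1}e^{-i(t-s)\vartheta_h(D_y)}F(s)\,ds.
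\end{equation}
This converges pointwise to $\cK F$ and is bounded by $C(1+|z|)^{-1}$ thanks to \eqref{eq:phase}, so (i) follows. If $\hat U\in C_0^\infty$, then $S_n^{-1}\Pi S_nU\to U_\perp$ in the Schwartz space, and (ii) follows by duality.

\smallskip
The remaining assertions rest on the following claim: \emph{if $T_n^{-1}w_n\in\cB_M$, $T_n^{-1}w_n\wto0$ and $T_n^{-1}\ov{w_n}\wto0$, then $\|\cR w_n\|_4\to0$.} If not, Theorem~\ref{thm:nonv} provides a nonzero profile in a second frame. After enlarging $M$ we then have along a subsequence
$$
 1\les\int_{B_M}|\tilde T_n^{-1}w_n|\,dz\les\tilde h_nh_n^3\,|A_n(B_M)\cap\tilde A_n(B_M)|\les\min\big\{\tilde h_n/h_n,(h_n/\tilde h_n)^3\big\}.
$$
Thus $h_n\sim\tilde h_n$ and the intersection has volume $\gtrsim h_n^{-4}$. By Lemma~\ref{lem:frames}, $(w_n)$ has a nonzero profile in the given frame or in the reversed one, a contradiction.

To get (iii), apply the claim to $w_n:=p_n-2\re T_nF$, for which $T_n^{-1}w_n=T_n^{-1}p_n-F-e^{-2it/h_n^2}\ov F\wto0$, and use (i). For the last assertion it suffices to show $\cK F_n\to0$ whenever $F_n\in\cB_{2M}$ and $F_n\wto0$. By (i) and the Riemann--Lebesgue lemma we can let $h_n\to0$ so fast that, in the frame $(h_n,\mathrm{Id},0)$, we have $\|S_n^{-1}\cR T_nF_n-\cK F_n\|_4\to0$ and $e^{-2it/h_n^2}\ov{F_n}\wto0$. Now apply the claim to $w_n:=T_nF_n$.
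\end{proof}

\section{The dual problem and its Palais--Smale sequences}\label{sec:dual}

In this section we only assume (A1). We use the dual functional from \cite{Man}. It is defined on the reflexive space
$$
 Z:=\{P\in L^{4/3}(\R^3;\R^3):\Pi^\perp P\in L^2\},\qquad\|P\|:=\|P\|_{4/3}+\|\Pi^\perp P\|_2,
$$
which contains $L^{4/3}\cap L^2$, and it is given by $J:=\frac34N-\frac12Q$ where
$$
 N(P):=\int_{\R^3}\Gamma^{-1/3}|P|^{4/3}\,dx,\qquad Q(P):=\skp{\Pi P}{\cR P}-\|\Pi^\perp P\|_2^2 .
$$
Recall that $\Pi$ is bounded on $L^q$ for $1<q<\infty$ and commutes with $\cR$. With $\psi(P):=\Gamma^{-1/3}|P|^{-2/3}P$ we have $J\in C^1(Z)$ and
$$
 J'(P)[H]=\skp{\psi(P)}H-\skp{\cR\Pi P}H+\skp{\Pi^\perp P}{\Pi^\perp H}.
$$
If $J'(P)=0$, testing with $H\in L^{4/3}\cap L^2$ shows that $E:=\psi(P)$ is a standing wave. Conversely, \eqref{eq:standing} implies $\Pi^\perp P\in L^{4/3}\cap L^4\subset L^2$ and $J'(P)=0$. So standing waves and critical points correspond to each other. Critical points satisfy $N(P)=Q(P)$ and $J(P)=\frac14N(P)=\frac14\int\Gamma|E|^4$. For a closed subspace $Y\subset Z$ we put
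$$
 c(Y):=\inf\big\{N(P)^3Q(P)^{-2}:P\in Y,\ Q(P)>0\big\}\in(0,\infty].
$$
Every nontrivial critical point in $Y$ satisfies $N(P)\geq c(Y)$.

\begin{lem}\label{lem:Ekeland}
Let $Y$ be the fixed space of a finite group of linear isometries of $Z$ that preserve $N$ and $Q$, and let $c:=c(Y)<\infty$. Then there is a bounded sequence $(P_n)\subset Y$ with $N(P_n)\to c$ and $J'(P_n)\to0$ in $Z^*$ that has a nonzero profile in some frame.
\end{lem}
\begin{proof}
By homogeneity there are $P_n\in Y$ with $N(P_n)\to c$ and $Q(P_n)\to c$. They are bounded in $Z$ because $Q(P_n)>0$. They form a minimizing sequence for the functional $c^{-1/2}N^{3/2}-Q$, which is nonnegative on $Y$. By Ekeland's principle we may assume that its derivative, which is $2J'(P_n)+o(1)$, tends to zero in $Y^*$. Averaging test functions over the group gives $J'(P_n)\to0$ in $Z^*$. Since $Q(P_n)\les\|\cR P_n\|_4$, Theorem~\ref{thm:nonv} applies.
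\end{proof}

We now discuss the two types of frames. For $h_n\equiv1$ we use two compactness facts. First, $\cR\Pi:L^{4/3}\to L^4_{\rm loc}$ is compact, since it maps boundedly into $W^{2,4/3}_{\rm loc}$. Second, let $\chi_L:=\chi(\cdot/L)$ where $\chi\in C_0^\infty(\R^3)$, $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Then
\begin{equation}\label{eq:comm}
 \Pi^\perp(\chi_LP)=\chi_L\Pi^\perp P+[\chi_L,\Pi]P,\qquad[\chi_L,\Pi]:L^{4/3}\to L^2\text{ is compact with norm }\les L^{-3/4}.
\end{equation}
Indeed, the kernel of the commutator is bounded by a multiple of $\min\{|x-x'|/L,1\}|x-x'|^{-3}$. As a function of $x-x'$ this has $L^{4/3}$-norm $CL^{-3/4}$, so Young's inequality gives the bound. It also shows that the commutator is a norm limit of operators with bounded and compactly supported kernels, which are compact. In particular, multiplication by $\chi_L$ is bounded on $Z$. Part (i) of the next result follows the local compactness argument in \cite{Man}, with \eqref{eq:comm} in place of the div-curl lemma.

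\begin{prop}\label{prop:local}
Let $(P_n)$ be bounded in $Z$ with $J'(P_n)\to0$.
\begin{itemize}
 \item[(i)] If $P_n\wto P$, then $J'(P)=0$ and a subsequence converges to $P$ almost everywhere.
 \item[(ii)] If $P_n(\cdot+a_n)\wto P\neq0$, then $\|P\|_{4/3}\geq\rho$ for some $\rho>0$ depending only on $\|\Gamma\|_\infty$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Put $w_n:=P_n-P$. From $(J'(P_n)-J'(P))[\chi_Lw_n]\to0$ and the two compactness facts we obtain
$$
 \int_{\R^3}\chi_L\Big(\big(\psi(P_n)-\psi(P)\big)\cdot w_n+|\Pi^\perp w_n|^2\Big)\,dx\to0\qquad\text{for all }L>0.
$$
As $\psi$ is strictly monotone, a subsequence converges almost everywhere. So $\psi(P_n)\wto\psi(P)$ in $L^4$ and $J'(P)=0$.

(ii) Testing $J'(P_n)$ with $\chi_L(\cdot-a_n)P_n$ and using \eqref{eq:comm} we get in the limit
$$
 \|\Gamma\|_\infty^{-1/3}\int_{\R^3}\chi_L|P|^{4/3}\,dx\leq\skp{\cR\Pi P}{\chi_LP}+O(L^{-3/4}).
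$$
Letting $L\to\infty$ gives $\|P\|_{4/3}^{4/3}\les\|P\|_{4/3}^2$.
\end{proof}

The following result bounds the energy of a beam from below.

\begin{prop}\label{prop:beam}
Let $(P_n)$ be bounded in $Z$ with $J'(P_n)\to0$ and $N(P_n)\to c$. Suppose that $T_n^{-1}P_n\wto F\neq0$ in a beam frame, and let $\gamma>0$ be such that
\begin{equation}\label{eq:gamma}
 \limsup_{n\to\infty}\int_{\R^3}\Gamma\,|2\re S_nU|^4\,dx\leq6\gamma\|U\|_4^4\qquad\text{for all }U\in L^4(\R^3;\C^3).
\end{equation}
Then $\beta:=2\skp{F_\perp}{\cK F_\perp}$ satisfies
\begin{equation}\label{eq:beam}
 \frac2{3\gamma\kappa^2}\leq\beta\leq c,\qquad \frac{2\beta}{\kappa}\leq4\|F\|_{4/3}^2\leq\sqrt{6\gamma}\,\beta^{3/2}.
\end{equation}
If the first inequality is an equality, then the supremum $\kappa$ is attained.
\end{prop}

Note that \eqref{eq:gamma} always holds with $\gamma=3\|\Gamma\|_\infty$.

\begin{proof}
Let $F_n:=T_n^{-1}P_n$. For $M\in\N$ put $F_n^M:=F_n\ind_{B_M\cap\{|F_n|\leq M\}}$ and $P_n^M:=T_nF_n^M$. This field equals $P_n$ on a measurable set and vanishes elsewhere. By a diagonal argument we may assume $F_n^M\wto F^M$ and $N(P_n^M)\to\beta_M\in[0,c]$ for all $M$. We have $\|F_n-F_n^M\|_{L^1(B_M)}\les M^{-1/3}$, so $F^M\wto F$ in $L^{4/3}$ as $M\to\infty$.

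For fixed $M$ we have $\|P_n^M\|_2=O(h_n)$. Hence $(P_n^M)_n$ is bounded in $Z$ and $\skp{\Pi^\perp P_n}{\Pi^\perp P_n^M}\to0$. From $J'(P_n)[P_n^M]\to0$ and Proposition~\ref{prop:paraxial}(ii),(iii) we infer
$$
 \beta_M=\lim_{n\to\infty}\skp{\Pi P_n}{\cR P_n^M}=2\re\skp{F_\perp}{\cK F^M}.
$$
As $M\to\infty$ this converges to $2\re\skp{F_\perp}{\cK F}=\beta$, so $0\leq\beta\leq c$. H\"older's inequality and \eqref{eq:gamma} give
$$
 2\re\skp{F^M}U=\lim_{n\to\infty}\skp{P_n^M}{2\re S_nU}\leq\beta_M^{3/4}(6\gamma)^{1/4}\|U\|_4 .
$$
Letting $M\to\infty$ we obtain the last inequality in \eqref{eq:beam}, and thus $\beta>0$. Finally, by Minkowski's inequality, the components $F_{\perp,j}$ of $F_\perp$ satisfy
$$
 \beta\leq2\kappa\sum_{j=1}^3\|F_{\perp,j}\|_{4/3}^2\leq2\kappa\|F\|_{4/3}^2\leq\frac\kappa2\sqrt{6\gamma}\,\beta^{3/2}.
$$
This proves \eqref{eq:beam}. If $\beta=2/(3\gamma\kappa^2)$, equality holds throughout and each nonzero $F_{\perp,j}$ attains $\kappa$.
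\end{proof}

\section{Proof of Theorem~\ref{thm:axi}}\label{sec:axi}

We assume (A1),(A2) and consider
$$
 Z_m:=\{P\in Z:P(g_mx)=-g_mP(x)\},\qquad c_m:=c(Z_m).
$$
This is the fixed space of a cyclic group as in Lemma~\ref{lem:Ekeland}. All constants in this section are independent of $m$. We start with the test function that lives on a ring.

\begin{lem}\label{lem:ring}
We have $c_m\les m^{1/3}$ for large $m$.
\end{lem}
\begin{proof}
Fix a real-valued $0\neq\eta\in C_0^\infty((-2,-1)\times(0,1))$. In cylindrical coordinates $(r,\varphi,x_3)$ define
$$
 u:=\cos(m\varphi)\,\eta\Big(\frac{r-m}{m^{1/3}},\frac{x_3}{m^{1/3}}\Big),\qquad V:=(\partial_2u,-\partial_1u,0),\qquad P:=(-\Delta-1)V.
$$
Then $P\in Z_m$ is divergence-free and $\cR P=V$. The support of $u$ has volume $\sim m^{5/3}$, and on it $m^2r^{-2}-1\sim m^{-2/3}$. So $(-\Delta-1)u$ and its gradient are $O(m^{-2/3})$, which gives $N(P)\les m^{-8/9+5/3}=m^{7/9}$. The Cartesian components of $V$ contain only the angular modes $\pm m\pm1$. Therefore
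$$
 Q(P)=\int_{\R^3}|\nabla V|^2-|V|^2\,dx\geq\int_{\R^3}\Big(\frac{(m-1)^2}{r^2}-1\Big)|V|^2\,dx\gtrsim m^{-2/3}\int_{\R^3}\frac{|\partial_\varphi u|^2}{r^2}\,dx\gtrsim m.
$$
We conclude $N(P)^3Q(P)^{-2}\les m^{1/3}$.
\end{proof}

We call a frame \emph{axial} if $O_n=\mathrm{Id}$ and $a_n\in\R e_3$. In such a frame, $P_n\in Z_m$ implies that $F_n:=T_n^{-1}P_n$ satisfies
\begin{equation}\label{eq:equiv}
 F_n(g_mz)=-g_mF_n(z).
\end{equation}
Any profile that cannot be moved to the axis occurs in many copies.

\begin{lem}\label{lem:copies}
Let $P_n\in Z_{m_n}$ be bounded in $L^{4/3}$ with $T_n^{-1}P_n\wto F\neq0$ in some frame, and let $l\in\N$ satisfy $l\leq m_n$ for large $n$. Then $(P_n)$ has a nonzero profile in an axial frame, or $\limsup\|P_n\|_{4/3}^{4/3}\geq l\|F\|_{4/3}^{4/3}$.
\end{lem}
\begin{proof}
Put $\alpha_n:=|\nu_n\times e_3|$ and $d_n:=\dist(a_n,\R e_3)$. If $\alpha_n/h_n$ and $h_nd_n$ are bounded, then the first alternative holds by Lemma~\ref{lem:frames}(i). Here we may reverse the frame because $P_n$ is real. Otherwise we pass to a subsequence along which either $\alpha_n/h_n\to\infty$, or $\alpha_n\les h_n$ and $h_nd_n\to\infty$.

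Consider the $l$ rotations $g_{m_n}^{\lfloor jm_n/l\rfloor}$ with $0\leq j<l$. They leave $|P_n|$ invariant. The quotient $g$ of any two of them is a rotation through an angle $\theta$ with $\frac\pi{2l}\leq|\theta|\leq\pi-\frac\pi l$. We claim $|A_n(B_M)\cap gA_n(B_M)|=o(h_n^{-4})$. If $\alpha_n/h_n\to\infty$, this follows from the volume bound in Lemma~\ref{lem:frames}(ii) and $|\nu_n\times g\nu_n|\geq\alpha_n|\sin\theta|$. In the other case the projection of $A_n(B_M)$ onto $e_3^\perp$ lies in a disc of radius $O(h_n^{-1})=o(d_n)$ whose center has distance $d_n$ from the origin. So the intersection is eventually empty.

Hence there are sets $\Omega_n\subset B_M$ with $|B_M\setminus\Omega_n|\to0$ such that the $l$ rotated copies of $A_n(\Omega_n)$ are disjoint. Since $\ind_{\Omega_n}T_n^{-1}P_n\wto\ind_{B_M}F$, we get $\liminf\|P_n\|_{4/3}^{4/3}\geq l\int_{B_M}|F|^{4/3}$ along the subsequence. Now let $M\to\infty$.
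\end{proof}

Beams on the axis are controlled by an improved Strichartz estimate, which we prove in the Appendix.

\begin{prop}\label{prop:Strichartz}
Let $m\geq2$ and let $F\in L^{4/3}(\R^3;\C)$ satisfy $F(g_mz)=-e^{\pm i\pi/m}F(z)$ for one choice of the sign. Then
$$
 \|\cK F\|_4\les\Big(\frac{\log m}m\Big)^{1/4}\|F\|_{4/3}.
$$
\end{prop}

\textbf{Proof of Theorem~\ref{thm:axi}:} Let $m$ be large and let $(P_n)\subset Z_m$ be the sequence from Lemma~\ref{lem:Ekeland}. By Proposition~\ref{prop:local}(ii) and \eqref{eq:beam}, each of its nonzero profiles has norm $\gtrsim1$. The second alternative of Lemma~\ref{lem:copies} with $l=m$ would give $c_m\gtrsim m$, contrary to Lemma~\ref{lem:ring}. So there is a profile $F\neq0$ in an axial frame.

Suppose that this is a beam frame. By \eqref{eq:equiv}, Proposition~\ref{prop:Strichartz} applies to $F_\pm:=F\cdot(e_1\pm ie_2)/\sqrt2$. Together with \eqref{eq:beam} this gives
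$$
 0<\beta=2\skp{F_+}{\cK F_+}+2\skp{F_-}{\cK F_-}\les\Big(\frac{\log m}m\Big)^{1/4}\beta^{3/2}.
$$
Thus $c_m\geq\beta\gtrsim(m/\log m)^{1/2}$, which again contradicts Lemma~\ref{lem:ring}. We conclude $h_n\equiv1$. After translations along the axis by periods of $\Gamma$ we therefore have $P_n\wto P^{(m)}\in Z_m\setminus\{0\}$. Proposition~\ref{prop:local}(i) shows that $P^{(m)}$ is a critical point, and weak lower semicontinuity gives $N(P^{(m)})\leq c_m$. So $N(P^{(m)})=c_m$, and $E_m:=\psi(P^{(m)})$ is a symmetric standing wave of least energy with $\|E_m\|_4^4\sim c_m\les m^{1/3}$.

It remains to show $c_m\to\infty$. Otherwise $(P^{(m_n)})$ is bounded for some sequence $m_n\to\infty$. Since $Q(P^{(m_n)})=c_{m_n}\geq c(Z)>0$, Theorem~\ref{thm:nonv} provides a nonzero profile. Lemma~\ref{lem:copies} with a large $l$ then yields a profile $F\neq0$ in an axial frame. But $g_{m_n}\to\mathrm{Id}$, so \eqref{eq:equiv} implies $F=-F$. This contradiction completes the proof. \qed

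\section{Proof of Theorem~\ref{thm:per}}\label{sec:per}

Now let $\Gamma$ satisfy (A1) and be periodic with respect to a lattice $\Lambda$. We write $\Gamma=\sum_{G\in\Lambda^*}\hat\Gamma(G)e^{iG\cdot x}$ and define
$$
 c_*:=c(Z),\qquad\gamma_j:=\max\{|\hat\Gamma(G)|:|G|=j\},\qquad\gamma:=\gamma_0+\tfrac43\gamma_2+\tfrac13\gamma_4,
$$
where $\max\emptyset:=0$. So $\gamma_0$ is the mean value of $\Gamma$. We say that $c_*$ is \emph{achieved} if there is a critical point with $N(P)=c_*$. Such a critical point yields a dual ground state.

\subsection{The energy level of beams}

\begin{prop}\label{prop:level}~
\begin{itemize}
 \item[(i)] If $c_*$ is not achieved, then $c_*\geq2/(3\gamma\kappa^2)$, and equality implies that $\kappa$ is attained.
 \item[(ii)] If $\gamma_2=\gamma_4=0$, then $c_*\leq2/(3\gamma_0\kappa^2)$. This remains true if the infimum defining $c_*$ is restricted to bounded fields with compact support.
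\end{itemize}
\end{prop}
\begin{proof}
In any beam frame we have, for $W\in L^1(\R^3)$ and $j\in\Z\setminus\{0\}$,
\begin{equation}\label{eq:average}
 \int\Gamma(A_nz)W(z)\,dz\to\gamma_0\int W\,dz,\qquad
 \limsup_{n\to\infty}\Big|\int\Gamma(A_nz)e^{ijt/h_n^2}W(z)\,dz\Big|\leq\gamma_{|j|}\|W\|_1 .
\end{equation}
Indeed, we may assume $\hat W\in C_0^\infty$. Then the Fourier mode $G$ of $\Gamma$ contributes only if $|G+j\nu_n|\les h_n$, with $j=0$ for the first integral. For large $n$ there is at most one such $G$, and it satisfies $|G|=|j|$.

(i) For $U\in\C^3$ and $\theta\in\R$ we have
$$
 |2\re(e^{i\theta}U)|^4=4|U|^4+2|U\cdot U|^2+8|U|^2\re(e^{2i\theta}U\cdot U)+2\re\big(e^{4i\theta}(U\cdot U)^2\big).
$$
So \eqref{eq:average} shows that \eqref{eq:gamma} holds with the above $\gamma$. Take $(P_n)$ from Lemma~\ref{lem:Ekeland} with $Y=Z$. If it had a nonzero profile with $h_n\equiv1$, suitable lattice translates would converge weakly to a nontrivial critical point with $N(P)\leq c_*$, and $c_*$ would be achieved. So there is a nonzero profile in a beam frame and Proposition~\ref{prop:beam} gives the claim.

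(ii) Let $U\neq0$ be a continuous complex-valued function with compact support and $F:=|U|^2U$. In the beam frame $(h_n,\mathrm{Id},0)$ put $P_n:=\Gamma(2\re S_nU)^3e_1$. By \eqref{eq:average} we have $N(P_n)\to6\gamma_0\|F\|_{4/3}^{4/3}$ and $T_n^{-1}P_n\wto3\gamma_0Fe_1$. Since $\|P_n\|_2\to0$, Proposition~\ref{prop:paraxial} gives $Q(P_n)\to18\gamma_0^2\skp F{\cK F}$. If this limit is positive, we obtain
$$
 N(P_n)^3Q(P_n)^{-2}\to\frac2{3\gamma_0}\,\|F\|_{4/3}^4\skp F{\cK F}^{-2}.
$$
The claim follows because the functions $|U|^2U$ are dense in $L^{4/3}$.
\end{proof}

\subsection{A strict inequality from Bragg reflection}

If $\kappa$ is attained, a suitable multiple of a maximizer has the form $|U|^2U$ with
\begin{equation}\label{eq:limit}
 U=\cK(|U|^2U),\qquad U\in L^4(\R^3;\C),
\end{equation}
and $\|U\|_4^4=\kappa^{-2}$. Solutions of \eqref{eq:limit} solve $2i\partial_tU+\Delta_yU+|U|^2U=0$, and their scattering data at $t=\pm\infty$ differ by a sign. Solutions with this property were studied by Carles \cite{Car}. We only need the following regularity result, whose proof is in the Appendix.

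\begin{prop}\label{prop:regularity}
Let $U$ solve \eqref{eq:limit}. Then $U$ and all its derivatives belong to $L^4\cap L^\infty$, and $F:=|U|^2U$ satisfies $\|F(\cdot,t)\|_{H^2(\R^2)}\les(1+|t|)^{-2}$.
\end{prop}

\begin{prop}\label{prop:Bragg}
Suppose that $\kappa$ is attained and that $\hat\Gamma(G_0)\neq0$ for some $G_0$ with $|G_0|\in(0,2)\cup(2,4)$. Then $c_*<2/(3\gamma_0\kappa^2)$.
\end{prop}
\begin{proof}
\emph{Step 1: The direction of the beam.} For $G\in\Lambda^*\setminus\{0\}$, $j\in\{1,3\}$ and $\nu\in\mathbb S^2$, the Bragg condition $|G+j\nu|=1$ is equivalent to
\begin{equation}\label{eq:Bragg}
 2j\,G\cdot\nu=1-j^2-|G|^2 .
\end{equation}
Only finitely many of these planes meet $\mathbb S^2$. Put $j_0:=1$ if $|G_0|<2$ and $j_0:=3$ otherwise. The plane belonging to $(G_0,j_0)$ then meets $\mathbb S^2$ in a circle of positive radius. Avoiding finitely many points, we choose $\nu_0$ on this circle such that $2\nu_0,4\nu_0,6\nu_0\notin\Lambda^*$ and such that each plane \eqref{eq:Bragg} through $\nu_0$ contains the whole circle. The right side of \eqref{eq:Bragg} is negative, so for each such plane $G$ is a positive multiple of $G_0$.

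Let $e$ be a unit vector orthogonal to $\nu_0$ and $G_0$. For small $h>0$ let $\nu_h\perp e$ be obtained by rotating $\nu_0$ towards $G_0$ through the angle $h^{2/3}$. Then
\begin{equation}\label{eq:detuning}
 |G+j\nu_h|^2-1\sim h^{2/3}\quad\text{and}\quad(G+j\nu_h)\cdot e=0\qquad\text{whenever }G\neq0,\ |G+j\nu_0|=1 .
\end{equation}
In particular, all these detunings are positive. By symmetry this holds for all $j\in\{\pm1,\pm3\}$.

\smallskip
\emph{Step 2: The test function.} Let $A,T,S$ be the maps associated with $(h,O,0)$ where $Oe_3=\nu_h$, and let $U$ solve \eqref{eq:limit} with $\|U\|_4^4=\kappa^{-2}$. We consider
$$
 P_h:=\Gamma\,(2\re SU)^3e=\Gamma\sum_{j\in\{\pm1,\pm3\}}e^{ij\nu_h\cdot x}h^3F_j(A^{-1}x)\,e,\qquad F_1:=3|U|^2U,\quad F_3:=U^3,\quad F_{-j}:=\ov{F_j}.
$$
For a function $W$ let $W^h:=\phi(h^{1/6}D)W$, where $\phi\in C_0^\infty(B_1)$ is real, even and equal to $1$ near $0$. The Fourier support of $W^h\circ A^{-1}$ lies in the ball of radius $h^{5/6}$. If $W$ and all its derivatives are in $L^q$, then $\|W-W^h\|_q=O(h^2)$.

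By Proposition~\ref{prop:regularity} this applies with $q=1$ to the quartic monomials in $U,\ov U$ that occur in $N(P_h)=\int\Gamma(2\re SU)^4$. After the truncation only the mean value of $\Gamma$ and the nonoscillating term $6|U|^4$ contribute, because $2\nu_0,4\nu_0\notin\Lambda^*$. Hence
\begin{equation}\label{eq:N}
 N(P_h)=6\gamma_0\kappa^{-2}+O(h^2).
\end{equation}
It also applies with $q=\frac43$ and $q=2$ to the $F_j$. Up to an error $O(h^2)$ in $Z$, and hence in $Q$, we may therefore replace $P_h$ by the sum of the pieces
$$
 P_{G,j}:=\hat\Gamma(G)\,e^{i(G+j\nu_h)\cdot x}h^3F_j^h(A^{-1}x)\,e,\qquad\|P_{G,j}\|_2=|\hat\Gamma(G)|\,h\,\|F_j^h\|_2 .
$$
The Fourier support of $P_{G,j}$ lies in the ball of radius $h^{5/6}$ about $G+j\nu_h$. For small $h$ these balls are pairwise disjoint by the choice of $\nu_0$. On fields parallel to $e$ the form $Q$ has the symbol
\begin{equation}\label{eq:Qsymbol}
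 \pv\frac{1-(\xi\cdot e)^2}{|\xi|^2-1},
\end{equation}
so the contributions of the pieces to $Q$ add up.

\smallskip
\emph{Step 3: The diffracted waves.} If $|G+j\nu_0|\neq1$, then \eqref{eq:Qsymbol} is bounded on the corresponding ball, uniformly in $G,j$ and small $h$. As $\sum|\hat\Gamma(G)|^2<\infty$, these pieces contribute $O(h^2)$ in total. If $G\neq0$ and $|G+j\nu_0|=1$, then \eqref{eq:detuning} and $h^{5/6}=o(h^{2/3})$ show that \eqref{eq:Qsymbol} is positive and of size $h^{-2/3}$ on the ball. So these pieces contribute nonnegative terms, and the piece $(G_0,j_0)$ contributes at least $c_0h^{4/3}$ for some $c_0>0$.

\smallskip
\emph{Step 4: The main beam.} The remaining part is $P_{0,1}+P_{0,-1}=ve$ with $v:=2\gamma_0\re TF_1^h$. Since $e\perp\nu_h$, we have $\|\partial_ev\|_{4/3}=O(h)$. So \eqref{eq:Qsymbol} gives
$$
 Q(ve)=\skp v{\cR v}-\skp{\partial_ev}{\cR\partial_ev}=2\gamma_0^2\skp{F_1^h}{S^{-1}\cR TF_1^h}+O(h^2).
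$$
We use \eqref{eq:symbol}, whose last term contributes $O(h^2)$ by Plancherel's theorem. To compare \eqref{eq:oneway} with $\cK$, note that $|\vartheta_h-\vartheta_0|\les h^2|\xi|^4$ for $|\xi|\leq h^{-1/6}$. For such $\xi$ we get
$$
 \big|\mu_h^{-1}e^{-is\vartheta_h}-e^{-is\vartheta_0}\big|\les h^2|\xi|^2+\big(h^2|s||\xi|^4\big)^{3/4}\les h^{3/2}(1+|s|)^{3/4}(1+|\xi|)^4 .
$$
Consequently,
$$
 \big|\skp{F_1^h}{(S^{-1}\cR T-\cK)F_1^h}\big|\les h^2+h^{3/2}\Big(\int_\R(1+|t|)^{3/4}\|F_1^h(\cdot,t)\|_{H^2}\,dt\Big)^2 .
$$
The last integral is bounded by Proposition~\ref{prop:regularity}, because $F_1^h$ is the convolution of $F_1$ with a Schwartz approximate identity. From $\skp{F_1}{\cK F_1}=9\kappa^{-2}$ and Step~3 we conclude
$$
 Q(P_h)\geq18\gamma_0^2\kappa^{-2}+c_0h^{4/3}-O(h^{3/2}).
$$
Together with \eqref{eq:N} this yields $N(P_h)^3Q(P_h)^{-2}<2/(3\gamma_0\kappa^2)$ for small $h$.
\end{proof}

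\subsection{Multiplicity}

The multiplicity proofs in \cite{Ev,Man} rely on a discreteness property of all Palais--Smale sequences, which beams destroy. We use a local gluing argument in the spirit of Coti Zelati and Rabinowitz \cite{CR} instead. It only involves a small neighborhood of a sum of two ground states, where there is no room for a beam.

\begin{prop}\label{prop:mult}
If $c_*$ is achieved, then $J$ has infinitely many geometrically distinct critical points.
\end{prop}
\begin{proof}
Let $P_0$ be a critical point with $N(P_0)=Q(P_0)=c_*$, and suppose that there are only finitely many critical points up to lattice translations. For $a\in\Lambda$ write $\tau_aP:=P(\cdot-a)$. Since $\tau_aP\wto0$ as $|a|\to\infty$, the critical point $P_0$ is isolated. Fix $r>0$ such that there is no other critical point within distance $r$ of $P_0$. We will decrease $r$ below. Put
$$
 W_a:=P_0+\tau_aP_0,\qquad\mathcal U_a:=\{P\in Z:\|P-W_a\|\leq r\}.
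$$

\emph{Step 1. If $|a_n|\to\infty$, $P_n\in\mathcal U_{a_n}$ and $J'(P_n)\to0$, then $w_n:=P_n-W_{a_n}\to0$ in $Z$.}
By Proposition~\ref{prop:local}(i) and the choice of $r$, both $w_n$ and $\tau_{-a_n}w_n$ tend to zero weakly and, along a subsequence, almost everywhere. Using $|\psi(P_n)-\psi(w_n)|\les|P_0|^{1/3}+|\tau_{a_n}P_0|^{1/3}$ we obtain $o(1)=J'(P_n)[w_n]=N(w_n)-Q(w_n)+o(1)$. Hence
$$
 \|w_n\|_{4/3}^{4/3}+\|\Pi^\perp w_n\|_2^2\les r^{2/3}\|w_n\|_{4/3}^{4/3}+o(1),
$$
and the claim follows if $r$ is small.

A sequence as in Step~1 cannot consist of translates of finitely many functions. So $\mathcal U_a$ contains no critical point if $|a|$ is large. By Proposition~\ref{prop:local}(i) and Step~1 there is $\eta>0$ such that for all large $|a|$
\begin{equation}\label{eq:gradient}
 \inf_{\mathcal U_a}\|J'\|>0,\qquad\|J'(P)\|\geq\eta\quad\text{if }\tfrac r4\leq\|P-W_a\|\leq r .
\end{equation}
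Let $N_a^1,N_a^2$ be defined like $N$, with the integral taken over the half-spaces $\{|x|<|x-a|\}$ and $\{|x|>|x-a|\}$, respectively.

\smallskip
\emph{Step 2. If $|a_n|\to\infty$, $P_n\in\mathcal U_{a_n}$ and $N^1_{a_n}(P_n)=N^2_{a_n}(P_n)=c_*$, then $\liminf J(P_n)\geq c_*/2$.}
We have to show $\limsup Q(P_n)\leq2c_*$. We may assume $P_n\wto V_1$ and $\tau_{-a_n}P_n\wto V_2$. Then $N(V_i)\leq c_*$, so $Q(V_i)\leq c_*^{-1/2}N(V_i)^{3/2}\leq N(V_i)$. Put
$$
 \delta:=2c_*-N(V_1)-N(V_2),\qquad V^n:=V_1+\tau_{a_n}V_2,\qquad w_n:=P_n-V^n .
$$
We have $0\leq\delta\les r$, and both $w_n$ and $\tau_{-a_n}w_n$ converge weakly to zero. Therefore
$$
 Q(P_n)=Q(V_1)+Q(V_2)+Q(w_n)+o(1)\leq2c_*-\delta+\skp{w_n}{\cR\Pi w_n}+o(1).
$$
For small $r$ it thus suffices to prove $\limsup\skp{w_n}{\cR\Pi w_n}\les\delta^{3/2}$.

We have $N(P_n)-N(V^n)-N'(V^n)[w_n]\to\delta$. By strict convexity and homogeneity, the integrand of this expression is nonnegative everywhere and $\gtrsim|w_n|^{4/3}$ where $|w_n|\geq|V^n|$. So $u_n:=w_n\ind_{\{|w_n|\geq|V^n|\}}$ satisfies $\limsup\|u_n\|_{4/3}\les\delta^{3/4}$, and we can write
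$$
 w_n=u_n+v_n^1+\tau_{a_n}v_n^2\qquad\text{with }|v_n^i|\leq|V_i|.
$$
Along a subsequence, $v_n^1$ and $v_n^2$ converge weakly in $L^{4/3}$ to the weak limits of $-u_n$ and $-\tau_{-a_n}u_n$, which have norm $\les\delta^{3/4}$. The operators $\cR\Pi\ind_{B_M}$ are compact by duality and the $v_n^i$ are dominated, so $\cR\Pi v_n^i$ converges strongly in $L^4$. This implies $\limsup\|\cR\Pi w_n\|_4\les\delta^{3/4}$ and $\skp{w_n-u_n}{\cR\Pi w_n}\to0$. The desired bound now follows from H\"older's inequality.

\smallskip
\emph{Step 3.} Fix $\sigma\in(0,1)$ with $2\sigma\|P_0\|\leq r/4$ and let $\Theta_a(s):=s_1P_0+s_2\tau_aP_0$ for $s\in\mathcal Q:=[1-\sigma,1+\sigma]^2$. As $|a|\to\infty$ we have, uniformly in $s$,
$$
 J(\Theta_a(s))\to c_*\sum_{i=1}^2\big(\tfrac34s_i^{4/3}-\tfrac12s_i^2\big),\qquad N_a^i(\Theta_a(s))\to c_*s_i^{4/3}.
$$
So there is $0<\varepsilon<\eta r/8$ such that $J\circ\Theta_a\leq c_*/2+\varepsilon$ on $\mathcal Q$ and $J\circ\Theta_a\leq c_*/2-\varepsilon$ on $\partial\mathcal Q$ for all large $|a|$. In the interior of $\mathcal U_a$ choose a locally Lipschitz field $X$ with $\|X\|\leq1$ and $J'[X]\geq\frac12\|J'\|$. We move $\Theta_a(s)$ along the flow of $-X$ until $J\leq c_*/2-\varepsilon$ holds for the first time. This lowers $J$ by at most $2\varepsilon$, whereas reaching $\partial\mathcal U_a$ would lower it by at least $3\eta r/8$ in view of \eqref{eq:gradient}. So the trajectories stay in $\mathcal U_a$, and by \eqref{eq:gradient} the stopping time is finite and continuous in $s$.

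We obtain a continuous map from $\mathcal Q$ to $\mathcal U_a\cap\{J\leq c_*/2-\varepsilon\}$ that agrees with $\Theta_a$ on $\partial\mathcal Q$. By the Poincar\'e--Miranda theorem its range contains a point with $N_a^1=N_a^2=c_*$. For $|a|\to\infty$ this contradicts Step~2.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:per}:} The rescaled coefficient is $\Gamma(\cdot/k)$ with $\Lambda^*=2\pi k^{-1}\Z^3$. We write $c_*(k),\gamma(k)$ for the associated quantities; the mean value $\gamma_0$ does not depend on $k$. By Proposition~\ref{prop:mult} it suffices to show that $c_*(k)$ is achieved.

First let $k>k_0$ with $2k,4k\notin\mathcal G$. Then $\gamma_2=\gamma_4=0$ and there is a vector $G_0$ as in Proposition~\ref{prop:Bragg}. If $c_*(k)$ were not achieved, Proposition~\ref{prop:level} would show that $c_*(k)=2/(3\gamma_0\kappa^2)$ and that $\kappa$ is attained. This contradicts Proposition~\ref{prop:Bragg}.

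Since bounded subsets of $\mathcal G$ are finite, it remains to treat all large $k$. As $\Gamma$ is not constant, it has a Lebesgue point $x_0$ with $\Gamma(x_0)>\gamma_0$. Proposition~\ref{prop:level}(ii), applied to the constant coefficient $\Gamma(x_0)$, gives a bounded and compactly supported field $P$ with $Q(P)>0$ and $\Gamma(x_0)^{-1}\|P\|_{4/3}^4Q(P)^{-2}<2/(3\gamma_0\kappa^2)$. Testing with $P(\cdot-kx_0)$ we obtain
$$
 \limsup_{k\to\infty}c_*(k)\leq\lim_{k\to\infty}\Big(\int_{\R^3}\Gamma(x_0+x/k)^{-1/3}|P|^{4/3}\,dx\Big)^3Q(P)^{-2}<\frac2{3\gamma_0\kappa^2}.
$$
On the other hand, $\gamma(k)\to\gamma_0$ by the Riemann--Lebesgue lemma. So Proposition~\ref{prop:level}(i) shows that $c_*(k)$ is achieved for all large $k$. \qed

\appendix

\section{Technical results on the paraxial problem}

\textbf{Proof of Proposition~\ref{prop:Strichartz}:} Identify $\R^2$ with $\C$. The projection onto functions with $u_0(e^{i\pi/m}y)=-e^{\pm i\pi/m}u_0(y)$ commutes with $e^{it\Delta/2}$. By the $TT^*$ argument and the Christ--Kiselev lemma it is therefore enough to prove, for such $u_0\in L^2(\R^2)$,
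\begin{equation}\label{eq:homog}
 \|e^{it\Delta/2}u_0\|_4^4\les\Big(\frac{\log m}m\Big)^{1/2}\|u_0\|_2^4 .
\end{equation}
Let $H(\xi_1,\xi_2):=\hat u_0(\xi_1)\hat u_0(\xi_2)$ on $\C^2$, and let $\mathsf P$ be the orthogonal projection that averages over the rotations of $\xi_1-\xi_2$ with $\xi_1+\xi_2$ fixed. The space-time Fourier transform of $(e^{it\Delta/2}u_0)^2$ at $(\zeta,-\frac14|\zeta|^2-\rho^2)$ is a constant times the mean of $H(\frac\zeta2+\eta,\frac\zeta2-\eta)$ over $|\eta|=\rho$. So Plancherel's theorem gives
$$
 \|e^{it\Delta/2}u_0\|_4^4=C\|\mathsf PH\|_2^2 .
$$
This identity is due to Hundertmark and Zharnitsky \cite{HZ}; see \cite{Gon} for its use in combination with spherical harmonics. Our symmetry assumption implies $H=\mathsf AH$, where $\mathsf A$ averages over the group of matrices $\operatorname{diag}(e^{i\theta_l},e^{-i\theta_l})$ with $\theta_l:=l\pi/m$ and $0\leq l<2m$.

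On each sphere in $\C^2$ we expand $H$ in the spaces $\mathcal H^{j,j'}$ of spherical harmonics of bidegree $(j,j')$. These are invariant under $U(2)$ and irreducible of dimension $d=j+j'+1$ under $SU(2)$. All angular modes of $\hat u_0$ belong to $m\pm1+2m\Z$, so $H$ is orthogonal to the polynomials of degree less than $m-1$. Hence only spaces with $d\geq m$ occur, and we have to bound $\|\mathsf P\mathsf A\|^2$ on each of them.

Scalar matrices act on $\mathcal H^{j,j'}$ by a character, and the weights of $SU(2)$ are simple. So $\mathsf P$ is either zero or the projection onto a unit weight vector $v$ for the torus that is diagonal in the coordinates $(\xi_1\pm\xi_2)/\sqrt2$. In the latter case
$$
 \|\mathsf P\mathsf A\|^2=\skp{\mathsf Av}v=\frac1{2m}\sum_{l=0}^{2m-1}\phi(\theta_l),\qquad\phi(\theta):=\big\langle v\circ\operatorname{diag}(e^{i\theta},e^{-i\theta}),v\big\rangle .
$$
The function $\phi$ is a trigonometric polynomial of degree at most $d-1$ with $|\phi|\leq1$. For $g\in SU(2)$, written in the above coordinates, $|\skp{v\circ g}v|$ depends only on $|g_{11}|^2$. This quantity is uniformly distributed in $[0,1]$ under the Haar measure, and it equals $\cos^2\theta$ for the matrix in the definition of $\phi$. So Schur's orthogonality relations show that $q(\theta):=|\phi(\theta)|^2\sin2\theta$ satisfies $\int_0^{2\pi}|q|\,d\theta=4/d$. Since $q$ has degree at most $2d$, Bernstein's inequality in $L^1$ gives
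$$
 \frac\pi m\sum_l|q(\theta_l)|\leq\|q\|_1+\frac\pi m\|q'\|_1\les\frac1d+\frac1m\les\frac1m .
$$
At most four indices $l$ have $\sin2\theta_l=0$, and the sum of $|\sin2\theta_l|^{-1}$ over the others is $O(m\log m)$. The Cauchy--Schwarz inequality now yields $\frac1m\sum_l|\phi(\theta_l)|\les(\log m/m)^{1/2}$, and \eqref{eq:homog} follows. \qed

\medskip

\textbf{Proof of Proposition~\ref{prop:regularity}:} Consider the real-linear operator $\mathsf CV:=\cK(2|U|^2V+U^2\ov V)$ on $L^4$. Since $U^2\in L^2$, the functions $2|U|^2V+U^2\ov V$ with $\|V\|_4\leq1$ are uniformly close to $\cB_M$ in $L^{4/3}$ when $M$ is large. So $\mathsf C$ is compact by Proposition~\ref{prop:paraxial}. Hence there is a mollifier $\varrho$ with $\|\mathsf CV-\varrho*\mathsf CV\|_4\leq\frac12\|V\|_4$, which implies
\begin{equation}\label{eq:Fredholm}
 \|V\|_4\les\|\varrho*V\|_4+\|V-\mathsf CV\|_4\qquad\text{for all }V\in L^4 .
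\end{equation}
For $V:=U(\cdot+a)-U$ we have $\|\varrho*V\|_4\les|a|$, and \eqref{eq:limit} gives $\|V-\mathsf CV\|_4\les\|V\|_4^2$. As $\|V\|_4\to0$ for $a\to0$, we obtain $\|V\|_4\les|a|$ and thus $\nabla U\in L^4$.

Suppose now that all derivatives of $U$ up to order $l\geq1$ are in $L^4$, and let $|\alpha|=l$. Then $\partial^\alpha U=\mathsf C\partial^\alpha U+\cK W$, where $W$ is a sum of products of three derivatives of $U,\ov U$ of order less than $l$. So $\nabla W\in L^{4/3}$, and the coefficients of $\mathsf C$ have gradients in $L^2$. Hence $V:=\partial^\alpha U(\cdot+a)-\partial^\alpha U$ satisfies $\|V-\mathsf CV\|_4\les|a|$, and \eqref{eq:Fredholm} gives $\nabla\partial^\alpha U\in L^4$. By induction and Sobolev's embedding all derivatives of $U$ lie in $L^4\cap L^\infty$. In particular, all derivatives of $F$ lie in $L^{4/3}$, so $U=\cK F\in L^\infty_tH^2_y$.

For the decay we use the pseudo-conformal symmetry. Put
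$$
 \tilde U(y,t):=|t|^{-1}e^{i|y|^2/(2t)}U\Big(\frac yt,-\frac1t\Big),\qquad\tilde F(y,t):=|t|^{-3}e^{i|y|^2/(2t)}F\Big(\frac yt,-\frac1t\Big).
$$
These transformations are isometries of $L^4$ and $L^{4/3}$, respectively, and $\tilde F=|\tilde U|^2\tilde U$. The kernel of $\cK$ is $(8\pi|t|)^{-1}e^{i|y|^2/(2t)}$, and
$$
 \frac{|y-y'|^2}{t-s}=\frac{|y|^2}t-\frac{|y'|^2}s+\frac{|y/t-y'/s|^2}{1/s-1/t}.
$$
A change of variables therefore shows that $\cK$ intertwines the two transformations, first on test functions supported away from $t=0$ and then by density. Thus $\tilde U$ also solves \eqref{eq:limit} and is bounded by the first part of the proof. This gives $\|U(\cdot,t)\|_\infty\les(1+|t|)^{-1}$, and we conclude
$$
 \|F(\cdot,t)\|_{H^2}\les\|U(\cdot,t)\|_\infty^2\|U(\cdot,t)\|_{H^2}\les(1+|t|)^{-2}.
$$
\qed

\begin{thebibliography}{99}

\bibitem{BDPR} T.~Bartsch, T.~Dohnal, M.~Plum and W.~Reichel. Ground states of a nonlinear curl-curl problem in cylindrically symmetric media. \emph{NoDEA Nonlinear Differential Equations Appl.}, 23:Art.~52, 2016.

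\bibitem{BN} H.~Brezis and L.~Nirenberg. Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. \emph{Comm. Pure Appl. Math.}, 36:437--477, 1983.

\bibitem{Car} R.~Carles. Rotating points for the conformal NLS scattering operator. \emph{Dyn. Partial Differ. Equ.}, 6:35--51, 2009.

\bibitem{CK} M.~Christ and A.~Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.}, 179:409--425, 2001.

\bibitem{CS} M.~Christ and S.~Shao. Existence of extremals for a Fourier restriction inequality. \emph{Anal. PDE}, 5:261--312, 2012.

\bibitem{CR} V.~Coti Zelati and P.~H. Rabinowitz. Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$. \emph{Comm. Pure Appl. Math.}, 45:1217--1269, 1992.

\bibitem{Ev} G.~Ev\'equoz. On the periodic and asymptotically periodic nonlinear Helmholtz equation. \emph{Nonlinear Anal.}, 152:88--101, 2017.

\bibitem{EW} G.~Ev\'equoz and T.~Weth. Dual variational methods and nonvanishing for the nonlinear Helmholtz equation. \emph{Adv. Math.}, 280:690--728, 2015.

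\bibitem{FLS} R.~L. Frank, E.~H. Lieb and J.~Sabin. Maximizers for the Stein--Tomas inequality. \emph{Geom. Funct. Anal.}, 26:1095--1134, 2016.

\bibitem{Gon} F.~Gon\c{c}alves. Orthogonal polynomials and sharp estimates for the Schr\"odinger equation. \emph{Int. Math. Res. Not. IMRN}, 2019:2356--2383, 2019.

\bibitem{Gut} S.~Guti\'errez. Non trivial $L^q$ solutions to the Ginzburg--Landau equation. \emph{Math. Ann.}, 328:1--25, 2004.

\bibitem{HZ} D.~Hundertmark and V.~Zharnitsky. On sharp Strichartz inequalities in low dimensions. \emph{Int. Math. Res. Not.}, Art.~ID 34080, 2006.

\bibitem{KRS} C.~E. Kenig, A.~Ruiz and C.~D. Sogge. Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators. \emph{Duke Math. J.}, 55:329--347, 1987.

\bibitem{Man19} R.~Mandel. Uncountably many solutions for nonlinear Helmholtz and curl-curl equations. \emph{Adv. Nonlinear Stud.}, 19:569--593, 2019.

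\bibitem{Man} R.~Mandel. Dual variational methods for time-harmonic nonlinear Maxwell's equations. arXiv preprint, May 2025.

\bibitem{MO} R.~Mandel and D.~Oliveira e Silva. The Stein--Tomas inequality under the effect of symmetries. arXiv:2106.08255.

\bibitem{Med} J.~Mederski. Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity. \emph{Arch. Ration. Mech. Anal.}, 218:825--861, 2015.

\bibitem{WY} T.~Weth and T.~Ye\c{s}il. Fourier extension estimates for symmetric functions and applications to nonlinear Helmholtz equations. \emph{Ann. Mat. Pura Appl. (4)}, 200:2423--2454, 2021.

\end{thebibliography}

\end{document}
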